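\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}

\title{Spectral gaps of Metropolis--Hastings kernels\\ for quantum ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational Monte Carlo methods use a Metropolis--Hastings chain to sample from the squared modulus of a wave function. For the unique ground state of a local Hamiltonian with energy gap $\gamma$, the chain is known to mix rapidly if the Hamiltonian has no sign problem or, more generally, if a sensitivity parameter, which measures ratios of neighbouring amplitudes, is not too large. Bravyi, Gosset and Liu asked whether the dependence on this parameter can be avoided.

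We show that it can. For every Hamiltonian on a finite state space with a unique ground state and spectral width $W$, the relaxation time is $O\big(q_*^{-1}(W/\gamma)\log(eW/\gamma)\big)$, where $q_*$ is the smallest probability of proposing a move that the Hamiltonian allows. The logarithm is necessary in general, but a bound linear in $1/\gamma$ holds if moves of twice the range are proposed.

The underlying Poincar\'e inequality also controls block Gibbs samplers, and it gives warm-start guarantees for approximate ground states and for electrons in the continuum.
\end{abstract}

\textbf{AMS:} Primary: 60J10; Secondary: 65C05; 81Q10

\section{Introduction}

The Metropolis--Hastings (MH) algorithm is the standard way to compute expectations under a many-body wave function $\psi$, both in electronic structure \citep{FMNR} and for neural-network quantum states \citep{CT}. Its target is the Born distribution $\pi(x)=|\psi(x)|^2$, and it needs only the ratios $\pi(y)/\pi(x)$.

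Usually $\psi$ is, or approximates, the unique ground state of a Hamiltonian $H$ with an energy gap $\gamma>0$. It is natural to hope that the MH kernel inherits a spectral gap from $H$. If $H$ is \emph{stoquastic}, meaning that its off-diagonal entries are real and non-positive, then $H$ is itself a Markov generator up to a similarity transformation, a shift and a change of sign \citep[e.g.][]{BT}. Fermionic systems and frustrated magnets are generally not stoquastic. For them the same transformation produces negative transition rates; this is the \emph{sign problem}.

Mixing in the presence of a sign problem has been studied by \citet{BGL} and \citet{BCGL}. The first article treats $n$ qubits and Hamiltonians that flip at most $k$ bits. It bounds the relaxation time of the MH kernel by $O(n^ks/\gamma)$, where
\begin{equation}\label{eq.sens}
s:=\max_{x\neq y,\ \psi(x)\ne0}\frac{|H_{xy}\psi(y)|}{|\psi(x)|}
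\end{equation}
is the \emph{sensitivity}. It controls $s$ for stoquastic $H$, and leaves open whether the dependence on $s$ can be avoided. The second article judges it unlikely that the MH kernel can be shown to mix rapidly in general, because that kernel ignores the phases of $\psi$. It builds instead a continuous-time chain from the fixed-node Hamiltonian of \citet{tH}. The resulting algorithm requires the entries of $H$, the phases of $\psi$ and a starting point from a certain good set, and its cost bound is proportional to the reciprocal of the error tolerance.

The other closely related result is isoperimetric. \citet{EH} and \citet{CB} show that a gap forces the vertex boundary of any set to carry appreciable mass under $\pi$, with or without a sign problem. \citet{BGL} remark that this can be used to bound the conductance, and expect a cost of order $\gamma^{-2}$ from that route. Indeed, for indicator functions our Lemma~\ref{lem.main} is essentially this isoperimetric inequality, and Cheeger's inequality would turn it into a bound quadratic in both $n^k$ and $W/\gamma$, where $W$ is the width of the spectrum of $H$.

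We answer the question of \citet{BGL} and find the optimal dependence on the gap. Their kernel always has relaxation time
\[
O\Big(n^k\,\frac W\gamma\log\frac{eW}\gamma\Big),
\]
and there are Hamiltonians for which this order is attained. Thus a sign problem costs one logarithmic factor in the worst case. Section~\ref{sec.back} fixes notation and explains why a direct comparison of kernels fails. Section~\ref{sec.general} gives a Poincar\'e inequality for ground states, the gap bound and its optimality. Section~\ref{sec.appl} applies these to qubits, to trial states and to electrons in the continuum, and Section~\ref{sec.disc} discusses their limits. Appendix~\ref{sec.proofs} contains the proofs.

\section{Background, notation and motivation}\label{sec.back}

Except in Section~\ref{sec.cont}, the state space $\X$ is finite. We write $c$ and $C$ for positive universal constants, which may change from line to line.

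\subsection{Hamiltonians and Metropolis--Hastings kernels}

Let $H$ be a Hermitian matrix indexed by $\X$, shifted so that its smallest eigenvalue is zero. Our only assumption is that, for a unit vector $\psi$ and constants $0<\gamma\le W$,
\begin{equation}\label{eq.A}
H\psi=0\qquad\text{and}\qquad \gamma(I-\psi\psi^*)\preceq H\preceq WI .
\end{equation}
Set $\rho:=W/\gamma$. The distribution $\pi=|\psi|^2$ may have zeros; its support $\Supp$ is assumed to contain at least two points. We write $x\sim y$ if $x\ne y$ and $H_{xy}\neq0$.

Given a proposal kernel $q$, the lazy MH kernel on $\Supp$ is
\begin{equation}\label{eq.P}
P(x,y):=\frac12\,q(x,y)\min\Big\{1,\frac{\pi(y)q(y,x)}{\pi(x)q(x,y)}\Big\},\qquad y\neq x,
\end{equation}
with the remaining mass at $x$. The proposal must be able to make the moves that $H$ makes:
\begin{equation}\label{eq.q}
q(x,y)\ge q_*>0\quad\text{whenever }x\sim y.
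\end{equation}

When $\X=\{0,1\}^n$, we say that $H$ has \emph{range} $k$ if $x\sim y$ implies that $x$ and $y$ differ in at most $k$ bits. This covers sums of $k$-qubit interactions and, in the occupation-number basis, fermions with few-body interactions. The \emph{$k$-flip kernel} is \eqref{eq.P} with $q(x,\cdot)$ uniform on the Hamming ball of radius $k$ about $x$. It is the kernel of \citet{BGL}, and it satisfies \eqref{eq.q} with $q_*=1/N_k$, where $N_k:=\sum_{j\le k}\binom nj$.

\subsection{Dirichlet forms and ground-state energies}

For a real function $f$, let $\|f\|_\pi^2:=\E_\pi[f^2]$. The Dirichlet form and spectral gap of $P$ are
\[
\Dir(f):=\frac12\sum_{x,y}\pi(x)P(x,y)[f(x)-f(y)]^2,\qquad
\Gap(P):=\inf_{\Var_\pi(f)>0}\frac{\Dir(f)}{\Var_\pi(f)},
\]
and the relaxation time is $1/\Gap(P)$. As $P$ is lazy and reversible, Proposition~3 of \citet{DS} gives
\begin{equation}\label{eq.DS}
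\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\tfrac12\,\pi(x)^{-1/2}e^{-t\,\Gap(P)}.
\end{equation}

The analogue of $\Dir$ for the Hamiltonian is $Q(f):=\langle f\psi,Hf\psi\rangle$, where $f\psi$ is the pointwise product. By \eqref{eq.A},
\begin{equation}\label{eq.Qbounds}
\gamma\Var_\pi(f)\le Q(f)\le W\|f\|_\pi^2 .
\end{equation}
Put $h_{xy}:=\mathrm{Re}[\overline{\psi(x)}H_{xy}\psi(y)]$. This array is symmetric and its rows sum to zero, so
\begin{equation}\label{eq.Qform}
Q(f)=-\frac12\sum_{x,y}h_{xy}[f(x)-f(y)]^2 .
\end{equation}
Thus $Q$ is a Dirichlet form whose edge weights may have either sign.

\subsection{A motivating example}

The form $Q$ gives an edge a weight of size $|H_{xy}|\sqrt{\pi(x)\pi(y)}$, whereas $\Dir$ gives it a weight proportional to $\min\{\pi(x),\pi(y)\}$. The sensitivity is the price of comparing the two forms edge by edge, and it cannot be bounded in terms of $\gamma$ and $W$.

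\begin{example}
On three states, let $\psi\propto(1,\eta,1+\eta)^\top$ with $\eta>0$, let $v=(1,1,-1)^\top$, and set $H=I-\psi\psi^*+vv^*$. The eigenvalues are $0$, $1$ and $4$ for every $\eta$, yet $s\ge1/(2\eta)$.
\end{example}

At the light state in this example, two comparatively large weights of opposite sign nearly cancel. Any bound free of $s$ has to make use of such cancellation.

\section{Spectral gaps: inheritance and optimality}\label{sec.general}

We shall charge the increment of a function along an edge to just one of the two endpoints.

\begin{definition}
(\textbf{Vertex gradient}) A function $g\ge0$ is a \emph{vertex gradient} of a real function $f$ if
\[
|f(x)-f(y)|\le\max\{g(x),g(y)\}\qquad\text{for all }x,y\in\Supp\text{ with }x\sim y .
\]
\end{definition}

This is a graph version of the gradient of \citet{Haj}; see \citet{BHT} for related inequalities on graphs. Charging each edge to its lighter endpoint produces exactly the Metropolis weights. The following lemma is the main step.

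\begin{lemma}\label{lem.main}
Assume \eqref{eq.A}. If $g$ is a vertex gradient of $f$, then
\[
Q(f)^{1/2}\le3W^{1/2}\sum_{\delta}\delta\,\pi(g=\delta)^{1/2},
\]
where $\delta$ runs over the distinct positive values of $g$.
\end{lemma}

The proof writes a squared increment as an average of products of a bounded function of $f$ and a Lipschitz function of $f$. Positivity of $H$ then captures the cancellation through the Cauchy--Schwarz inequality. The Lipschitz factor again has vertex gradient $g$, so the estimate can be closed.

Lemma~\ref{lem.main} loses a factor for each scale present in $g$. However, once $f$ is cut into dyadic layers, increments much smaller than $\rho^{-1/2}$ times the height of a layer cost less than the gap supplies, and can be absorbed. Only $O(\log e\rho)$ scales remain. From now on,
\begin{equation}\label{eq.K}
K:=10^4\rho\log(1152\rho).
\end{equation}

\begin{theorem}\label{thm.poincare}
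Assume \eqref{eq.A}. If $g$ is a vertex gradient of $f$, then $\Var_\pi(f)\le K\|g\|_\pi^2$.
\end{theorem}

The constant does not depend on the size of $\X$, the sparsity of $H$ or the amplitudes of $\psi$. Neither does the factor $K$ in our main result.

\begin{theorem}\label{thm.gap}
Under \eqref{eq.A} and \eqref{eq.q}, the kernel \eqref{eq.P} satisfies $\Gap(P)\ge q_*/(2K)$.
\end{theorem}

For stoquastic $H$ we have $s\le W$ \citep{BGL}, and no logarithm is needed. One might therefore suspect that the logarithm is an artefact of the proof. It is not, even for very sparse Hamiltonians.

\begin{theorem}\label{thm.sharp}
There is a sequence of qubit Hamiltonians of range $4$, with at most three non-zero off-diagonal entries in each row, which satisfy \eqref{eq.A} with $\rho\to\infty$ and for which the $4$-flip kernel has
\[
\Gap(P)\le\frac{C}{N_4\,\rho\log\rho}.
\]
\end{theorem}

The same holds when $\gamma$ and $W$ are the exact gap and width: the exact ratio is no larger than $\rho$, and it diverges by Theorem~\ref{thm.gap}.

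The examples use light states that couple distant heavy states. A proposal that can jump over a light state avoids the loss. Let $\|H\|_1:=\max_x\sum_y|H_{xy}|$.

\begin{proposition}\label{prop.two}
Assume \eqref{eq.A}, and suppose that $q(x,y)\ge q_*$ whenever distinct states $x$ and $y$ are neighbours or have a common neighbour. Then $\Gap(P)\ge q_*\gamma/(4\|H\|_1)$.
\end{proposition}

\section{Application to quantum many-body systems}\label{sec.appl}

\subsection{Exact ground states of qubit systems}

Theorem~\ref{thm.gap} and \eqref{eq.DS} give the following at once.

\begin{corollary}\label{cor.qubits}
Let $H$ have range $k$ and satisfy \eqref{eq.A}. From any $x\in\Supp$, the $k$-flip kernel is within $\varepsilon$ of $\pi$ in total variation for all
\[
t\ge2N_kK\log\frac1{\varepsilon\sqrt{\pi(x)}} .
\]
\end{corollary}

For a sum of $m$ terms, each acting on $k$ qubits and having norm at most one, we have $W\le2m$ and, after the shift, $\|H\|_1\le(2^{k/2}+1)m$. So, for fixed $k$, every such Hamiltonian with a unique ground state and an inverse-polynomial gap admits a polynomial-time reduction from sampling to computing probability ratios. The reduction needs only a starting string with $\pi(x)\ge2^{-\mathrm{poly}(n)}$. Table~\ref{tab} compares the bounds.

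\begin{table}[ht]
\centering\small
\begin{tabular}{l|llll}
Result & Chain & Queries & Start & Cost\\ \hline
\citet{BGL} & $k$-flip & probabilities & any & $n^ks/\gamma$\\
\citet{BCGL} & fixed-node & amplitudes, $H$ & good set & $\varepsilon^{-1}n^{2k}\|H\|/\gamma$\\
Corollary~\ref{cor.qubits} & $k$-flip & probabilities & any & $n^k\rho\log e\rho$\\
Proposition~\ref{prop.two} & $2k$-flip & probabilities & any & $n^{2k}\|H\|_1/\gamma$
\end{tabular}
\caption{Order of the number of queries needed to sample to accuracy $\varepsilon$, for fixed $k$. A factor $\log\{1/(\varepsilon\pi(x))\}$ is omitted from each cost; in the second row that factor has $\min_x\pi(x)$ in place of $\pi(x)$.}\label{tab}
\end{table}

\begin{example}
Let $H$ have range $k$ and spectral width $W$, and let $E$ be any simple eigenvalue, at distance $\gamma$ from the rest of the spectrum. Then $(H-E)^2$ has range $2k$ and satisfies \eqref{eq.A} with ratio $(W/\gamma)^2$. Hence the $2k$-flip kernel for this excited state has relaxation time $O\big(N_{2k}(W/\gamma)^2\log(eW/\gamma)\big)$.
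\end{example}

A different choice of vertex gradient handles block updates.

\begin{corollary}\label{cor.block}
Assume \eqref{eq.A} on $\{0,1\}^n$. Let $T_1,\dots,T_m$ be sets of qubits such that any two strings $x\sim y$ agree outside some $T_i$. Then, for $X$ with law $\pi$ and any real $f$,
\[
\Var_\pi(f)\le4K\sum_{i=1}^m\E\big[\Var\big(f(X)\mid X_{T_i^c}\big)\big].
\]
In particular, the random-scan block Gibbs sampler has spectral gap at least $1/(4mK)$.
\end{corollary}

\citet{HPS} show that relaxation times of this kind govern the certification of quantum states, and they bound them for ground states of stoquastic Hamiltonians. Consider the following form of their test: choose $i$ at random, measure the qubits outside $T_i$, and project the remainder onto the corresponding conditional state of $\psi$. Its acceptance operator is unitarily equivalent to the block Gibbs kernel on $\Supp$ and vanishes off $\Supp$. By Corollary~\ref{cor.block}, a state with fidelity $F$ to $\psi$ fails with probability at least $(1-F)/(4mK)$, with no stoquasticity assumption.

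\subsection{Trial states}

Variational Monte Carlo targets $\pi_\phi:=|\phi|^2$ for a trial state $\phi$. Even if $\phi$ is very close to $\psi$, it may have a small isolated pocket of mass, so we ask for convergence from a warm start. Write $\chi^2(\nu\,|\,\mu):=\Var_\mu(\md\nu/\md\mu)$.

\begin{corollary}\label{cor.trial}
Assume \eqref{eq.A} and \eqref{eq.q}. Let $\phi$ be a unit vector with $\|\phi-\psi\|\le\eta$, and let $P_\phi$ be the kernel \eqref{eq.P} with target $\pi_\phi$. For every $\nu\ll\pi_\phi$,
\[
\|\nu P_\phi^t-\pi_\phi\|_{\rm TV}^2\le\chi^2(\nu\,|\,\pi_\phi)\Big\{\exp\Big(-\frac{q_*t}{4K}\Big)+3K\eta^2\Big\}.
\]
\end{corollary}

With a suitable choice of global phase, one may take $\eta^2=2\langle\phi,H\phi\rangle/\gamma$. The hypothesis is therefore implied by a bound on the variational energy.

\subsection{Electrons in the continuum}\label{sec.cont}

Now let $H=-\Delta+V$ describe $n$ electrons, with
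\[
V(x)=-\sum_{i,j}\frac{\zeta_j}{|x_i-y_j|}+\sum_{i<i'}\frac1{|x_i-x_{i'}|}
\]
for nuclei of charges $\zeta_j>0$ at points $y_j\in\mathbb{R}^3$. It acts on the antisymmetric subspace of $L^2(\mathbb{R}^{3n};\mathbb{C}^{2^n})$. Suppose that the bottom of its spectrum, $E_0$, is a simple eigenvalue with gap $\gamma$ and normalised eigenfunction $\psi$. Let $\pi=|\psi|^2$, summed over spins, and let $P$ be the lazy random walk Metropolis kernel with proposal $\mathsf N(x,\lambda^2I)$. Since electrons are indistinguishable, we consider events that are invariant under permutations of the particles.

\begin{theorem}\label{thm.cont}
Let $\gamma\lambda^2\le1$ and $\Lambda:=\log\{e/(\gamma\lambda^2)\}$. For every $\nu\ll\pi$ and every permutation-invariant Borel set $A$,
\[
|\nu P^t(A)-\pi(A)|^2\le\chi^2(\nu\,|\,\pi)\Big\{\exp\Big(-\frac{c\gamma\lambda^2t}{\Lambda}\Big)+\frac{C\Lambda\lambda^2\|\Delta\psi\|^2}{\gamma}\Big\}.
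\]
Moreover, $\|\Delta\psi\|\le2(2n\zeta+n^2)^2$, where $\zeta=\sum_j\zeta_j$.
\end{theorem}

With a small enough $\lambda$, accuracy $\varepsilon$ is therefore reached in a number of iterations polynomial in $n$, $\zeta$, $1/\gamma$, $1/\varepsilon$ and $\chi^2(\nu\,|\,\pi)$. Nothing is assumed about the nodal surface of $\psi$.

\section{Discussion}\label{sec.disc}

An energy gap gives the Metropolis--Hastings kernel a spectral gap, whatever the phases and however uneven the amplitudes of the ground state. The proposal need only cover the non-zero entries of the Hamiltonian. Theorems~\ref{thm.gap} and~\ref{thm.sharp} determine the worst-case relaxation time, $q_*^{-1}\rho\log\rho$ for large $\rho$, up to a constant.

These results concern sampling when probability ratios are available; they do not provide a way to compute those ratios. The Hamiltonians of Theorem~\ref{thm.sharp} have bounded range, which is the setting of \citet{BGL}, but they are not geometrically local. For a lattice system with a constant gap and a proposal that flips bits within one interaction term, Theorem~\ref{thm.gap} gives a relaxation time of $O(n^2\log n)$, and we do not know whether this can be reduced to nearly linear. Finally, Corollary~\ref{cor.trial} and Theorem~\ref{thm.cont} are warm-start bounds with an error floor rather than spectral gap bounds, and the former is informative only when $\eta^2$ is small compared with $1/K$.

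\begin{thebibliography}{99}\small
\bibitem[Andrieu et~al.(2022)]{ALPW} Andrieu, C., Lee, A., Power, S. and Wang, A.~Q. (2022). Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.}, 50:3592--3618.
\bibitem[Bakry et~al.(1995)]{BCLS} Bakry, D., Coulhon, T., Ledoux, M. and Saloff-Coste, L. (1995). Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.}, 44:1033--1074.
\bibitem[Bobkov et~al.(2000)]{BHT} Bobkov, S., Houdr\'e, C. and Tetali, P. (2000). $\lambda_\infty$, vertex isoperimetry and concentration. \emph{Combinatorica}, 20:153--172.
\bibitem[Bravyi et~al.(2023)]{BCGL} Bravyi, S., Carleo, G., Gosset, D. and Liu, Y. (2023). A rapidly mixing Markov chain from any gapped quantum many-body system. \emph{Quantum}, 7:1173.
\bibitem[Bravyi et~al.(2022)]{BGL} Bravyi, S., Gosset, D. and Liu, Y. (2022). How to simulate quantum measurement without computing marginals. \emph{Phys. Rev. Lett.}, 128:220503.
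\bibitem[Bravyi and Terhal(2009)]{BT} Bravyi, S. and Terhal, B. (2009). Complexity of stoquastic frustration-free Hamiltonians. \emph{SIAM J. Comput.}, 39:1462--1485.
\bibitem[Carleo and Troyer(2017)]{CT} Carleo, G. and Troyer, M. (2017). Solving the quantum many-body problem with artificial neural networks. \emph{Science}, 355:602--606.
\bibitem[Cheeger et~al.(1982)]{CGT} Cheeger, J., Gromov, M. and Taylor, M. (1982). Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17:15--53.
\bibitem[Crosson and Bowen(2017)]{CB} Crosson, E. and Bowen, J. (2017). Quantum ground state isoperimetric inequalities for the energy spectrum of local Hamiltonians. arXiv:1703.10133.
\bibitem[Diaconis and Stroock(1991)]{DS} Diaconis, P. and Stroock, D. (1991). Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.}, 1:36--61.
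\bibitem[Eldar and Harrow(2017)]{EH} Eldar, L. and Harrow, A.~W. (2017). Local Hamiltonians whose ground states are hard to approximate. In \emph{Proc. 58th IEEE FOCS}, 427--438.
\bibitem[Foulkes et~al.(2001)]{FMNR} Foulkes, W.~M.~C., Mitas, L., Needs, R.~J. and Rajagopal, G. (2001). Quantum Monte Carlo simulations of solids. \emph{Rev. Mod. Phys.}, 73:33--83.
\bibitem[Haj{\l}asz(1996)]{Haj} Haj{\l}asz, P. (1996). Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415.
\bibitem[Huang et~al.(2024)]{HPS} Huang, H.-Y., Preskill, J. and Soleimanifar, M. (2024). Certifying almost all quantum states with few single-qubit measurements. arXiv:2404.07281.
\bibitem[Lov\'asz and Simonovits(1993)]{LS} Lov\'asz, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 4:359--412.
\bibitem[R\"ockner and Wang(2001)]{RW} R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.}, 185:564--603.
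\bibitem[ten Haaf et~al.(1995)]{tH} ten Haaf, D.~F.~B., van Bemmel, H.~J.~M., van Leeuwen, J.~M.~J., van Saarloos, W. and Ceperley, D.~M. (1995). Proof for an upper bound in fixed-node Monte Carlo for lattice fermions. \emph{Phys. Rev. B}, 51:13039.
\end{thebibliography}

\appendix
\section{Proofs of results}\label{sec.proofs}

\subsection{Proofs of results in Section~\ref{sec.general}}

\subsubsection{Shorthand}

For real functions $u,v$ on $\Supp$, let
\[
Q(u,v):=\mathrm{Re}\langle u\psi,Hv\psi\rangle=\sum_{x,y}h_{xy}u(x)v(y).
\]
This form is symmetric and positive semidefinite, with $Q(u,1)=0$ and
\begin{equation}\label{eq.CS}
|Q(u,v)|\le Q(u)^{1/2}Q(v)^{1/2}\le W\|u\|_\pi\|v\|_\pi .
\end{equation}
We order the states by increasing $\pi$, breaking ties arbitrarily, and write $y\succ x$ if $y$ comes after $x$.

\subsubsection{Proof of Lemma~\ref{lem.main}}

By scaling, take $W=1$. Let $G:=\sum_\delta\delta\,\pi(g=\delta)^{1/2}$, so that $\|g\|_\pi\le G$. Let $\mathcal U$ be the set of all real functions that have $g$ as a vertex gradient, and let $B:=\sup_{\mathcal U}Q$. By \eqref{eq.Qform}, $B$ is finite. A $1$-Lipschitz function of a member of $\mathcal U$ is again in $\mathcal U$.

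Define two functions of period $4$ by their values on $[-2,2]$: the triangle wave $\tau(t)=1-|t|$, and the square wave $\sigma(t)$, equal to $1$ for $|t|<1$ and to $-1$ otherwise. As $\tau$ has mean zero, for $|d|\le1$ we have
\[
\int_{-2}^2\sigma(t)\tau(d+t)\,\md t=2\int_{-1}^1(1-|d+t|)\,\md t=2(1-d^2).
\]
Hence, if $R$ is uniform on $[0,4]$,
\begin{equation}\label{eq.wave}
(a-b)^2=1-2\,\E[\sigma(a-R)\tau(b-R)]\qquad\text{whenever }|a-b|\le1 .
\end{equation}

Fix $f\in\mathcal U$. For each positive value $\delta$ of $g$, put $Z=\{g=\delta\}$, $w=\one_{\{g<\delta\}}+\frac12\one_Z$ and
\[
T_\delta:=-\sum_{x\in Z}\sum_yh_{xy}\,w(y)\,[f(x)-f(y)]^2 .
\]
An edge is counted once, at its endpoint with the larger $g$, or twice with weight $1/2$ if there is a tie. Along an edge with $g=0$ at both ends, $f$ is constant. So \eqref{eq.Qform} gives $Q(f)=\sum_\delta T_\delta$.

If $x\in Z$ and $h_{xy}w(y)\ne0$, then $|f(x)-f(y)|\le\delta$. We may therefore apply \eqref{eq.wave} to $f/\delta$. With
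\[
a_R:=\delta\,\tau(f/\delta-R),\qquad b_R:=\delta\,\sigma(f/\delta-R)\one_Z,\qquad v:=1-w,
\]
and using $Q(\one_Z,1)=0$, we obtain
\begin{align*}
T_\delta&=-\delta^2Q(\one_Z,w)+2\,\E[Q(b_R,wa_R)]\\
&=Q(\delta\one_Z,\delta v)-2\,\E[Q(b_R,va_R)]+2\,\E[Q(b_R,a_R)].
\end{align*}
Both $\delta\one_Z$ and $b_R$ have norm $\delta\,\pi(Z)^{1/2}$. Since $0\le v\le\one_{\{g\ge\delta\}}$ and $|a_R|\le\delta$, both $|\delta v|$ and $|va_R|$ are at most $g$ pointwise, and so have norm at most $G$. Finally, $a_R\in\mathcal U$, so $Q(a_R)\le B$. By \eqref{eq.CS},
\[
T_\delta\le\delta\,\pi(Z)^{1/2}\big(3G+2B^{1/2}\big).
\]
Summing over $\delta$ and taking the supremum over $f$ gives $B\le3G^2+2GB^{1/2}$, that is, $B^{1/2}\le3G$. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm.poincare}}

We use Maz'ya's dyadic truncation method \citep[see][]{BCLS}. Take $W=1$, so that $\gamma=1/\rho$, and subtract a median from $f$. For $j\in\mathbb Z$, let
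\[
A_j:=\{f>2^j\},\qquad u_j:=\min\{(f-2^j)_+,2^j\},\qquad z_j:=2^j\pi(A_j)^{1/2},
\]
and let $g_j(x)$ be the length of $[f(x)-g(x),f(x)+g(x)]\cap[2^j,2^{j+1}]$. Then $g_j\le2^j$, and $g_j$ is a vertex gradient of $u_j$.

Let $L$ be the least integer with $4^L\ge288\rho$. Define $\tilde g_j(x)$ by rounding $g_j(x)$ up to a power of two if $g_j(x)>2^{j-L}$, and as $2^{j-L}\one_{A_j}(x)$ otherwise. This is still a vertex gradient of $u_j$. Indeed, an increment larger than $2^{j-L}$ is bounded by a value of $g_j$ that has only been increased, while an edge with a smaller non-zero increment has an endpoint in $A_j$, where $\tilde g_j\ge2^{j-L}$.

The function $\tilde g_j$ takes at most $L$ values above $2^{j-L}$, and there $\tilde g_j\le2g_j$. By Lemma~\ref{lem.main} and the Cauchy--Schwarz inequality,
\[
Q(u_j)^{1/2}\le3\cdot2^{-L}z_j+6L^{1/2}\|g_j\|_\pi .
\]
On the other hand, $u_j$ vanishes off $A_j$, which has mass at most $1/2$, and equals $2^j$ on $A_{j+1}$. Thus $\Var_\pi(u_j)\ge\frac12\|u_j\|_\pi^2\ge z_{j+1}^2/8$. By \eqref{eq.Qbounds} and the choice of $L$,
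\[
z_{j+1}\le\tfrac12z_j+6(8\rho L)^{1/2}\|g_j\|_\pi .
\]
The sequence $(z_j)$ is square-summable because $f$ is bounded. Taking $\ell^2$ norms gives $\sum_jz_j^2\le1152\rho L\sum_j\|g_j\|_\pi^2$, and hence
\[
\|f_+\|_\pi^2\le\sum_j4^{j+1}[\pi(A_j)-\pi(A_{j+1})]=3\sum_jz_j^2\le3456\rho L\sum_j\|g_j\|_\pi^2 .
\]
The same holds for $f_-$, with functions $g_j'$ built from the reflected intervals. All these intervals have disjoint interiors, so $\sum_j(g_j+g_j')\le2g$ pointwise. Therefore $\Var_\pi(f)\le\|f\|_\pi^2\le13824\rho L\|g\|_\pi^2$. As $L\le\log(1152\rho)/\log4$, the constant is at most $K$. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm.gap}}

Let $g(x):=\max\{|f(x)-f(y)|:y\sim x,\ y\succ x\}$, with the maximum of the empty set equal to zero. This is a vertex gradient of $f$. If $y\sim x$ and $y\succ x$, then
\[
\pi(x)P(x,y)=\tfrac12\min\{\pi(x)q(x,y),\pi(y)q(y,x)\}\ge\tfrac12q_*\pi(x).
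\]
It follows that
\begin{equation}\label{eq.gE}
\|g\|_\pi^2\le\frac2{q_*}\sum_x\sum_{y\succ x}\pi(x)P(x,y)[f(x)-f(y)]^2=\frac2{q_*}\Dir(f).
\end{equation}
Now apply Theorem~\ref{thm.poincare}. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm.sharp}}

Fix an integer $L\ge1$ and put $r=32L^3$. For $0\le j\le L$, set
\[
a_j:=\sqrt L+j,\qquad R_j:=\frac{2^jLr}{a_j^2},\qquad\epsilon_j^2:=\frac{16}{2^jLr}.
\]
Then $R_0=r$, $R_j\ge1$, $\epsilon_j\le1$ and $2a_j^4\le Lr$. For $j\ge1$, let $\alpha_j:=2/R_j-1/(R_{j-1}+2)$. We have
\[
\frac2{R_j}-\frac1{R_{j-1}}=\frac{2a_j-1}{2^{j-1}Lr},\qquad
0<\frac1{R_{j-1}}-\frac1{R_{j-1}+2}\le\frac2{R_{j-1}^2}\le\frac1{2^{j-1}Lr}.
\]
Hence $0<\alpha_j\le4a_j/(2^jLr)$, and so
\begin{equation}\label{eq.alpha}
\alpha_j^2\le\epsilon_j^2/R_j .
\end{equation}

\emph{The graph.} We construct graphs $G_j$, each with two terminals joined by a path called the spine. The graph $G_0$ is a path with $r$ edges. To form $G_j$, take two copies of $G_{j-1}$ and new vertices $v_-,v_0,v_+,z$. Add four spine edges to join $v_-$, the first copy, $v_0$, the second copy and $v_+$ in series. Join $z$ to each of $v_-,v_0,v_+$, and call $z$ a \emph{light vertex of level $j$}. The new terminals are $v_\pm$. All degrees are at most three, and the spine has length $\ell_j=2^j(r+4)-4$. Write $\ell:=\ell_L$, so that $2^jr\le\ell_j\le2^{j+1}r$ and $\ell\ge5L$.

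\emph{A signed form.} Let $F_0(u)$ be the sum of the squared increments of $u$ along $G_0$. Let $F_j(u)$ be the sum of the forms $F_{j-1}$ on the two copies, the squared increments on the four new spine edges, and
\begin{align*}
\Gamma_z(u):={}&\alpha_j[u(v_-)-u(z)]^2+\alpha_j[u(v_+)-u(z)]^2+(\epsilon_j^2-2\alpha_j)[u(v_0)-u(z)]^2\\
={}&\alpha_j(p_-^2+p_+^2)-2\alpha_jw(p_-+p_+)+\epsilon_j^2w^2,
\end{align*}
where $p_\pm=u(v_\pm)-u(v_0)$ and $w=u(z)-u(v_0)$. We claim that $F_j(u)$ is at least $1/R_j$ times the squared difference of $u$ between the terminals. For $j=0$ this is the Cauchy--Schwarz inequality. If it holds for $j-1$, then the two halves of $G_j$ contribute at least $(p_-^2+p_+^2)/(R_{j-1}+2)$. Minimising $\Gamma_z$ over $w$ and using \eqref{eq.alpha},
\[
F_j(u)\ge\frac2{R_j}(p_-^2+p_+^2)-\frac{\alpha_j^2}{\epsilon_j^2}(p_-+p_+)^2\ge\frac{(p_+-p_-)^2}{R_j},
\]
which proves the claim. Note that $R_L\le2^Lr/L\le\ell/L$.

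\emph{The Hamiltonian.} On $G_L$, give mass $\mu=\ell^2$ to the two terminals, mass $1$ to the other spine vertices, and mass $\epsilon_j^2$ to each light vertex of level $j$. Let
\[
M(u):=\sum_{\text{edges }\{x,y\}}\min\{\mu(x),\mu(y)\}[u(x)-u(y)]^2,
\]
and define a real symmetric $H$ by $\langle u\sqrt\mu,Hu\sqrt\mu\rangle=F_L(u)+M(u)$. This form is non-negative and vanishes on constants, so $H\psi=0$ for $\psi\propto\sqrt\mu$. The off-diagonal entries of $H$ lie on edges of $G_L$.

For the upper bound in \eqref{eq.A}, note that $M(u)\le6\sum\mu u^2$, and that the spine terms of $F_L$ total at most $M(u)$. Since $\alpha_j\le\epsilon_j\le1$,
\[
\Gamma_z(u)\le3(p_-^2+p_+^2)+2\epsilon_j^2w^2\le16\sum_{x\in\{v_-,v_0,v_+,z\}}\mu(x)u(x)^2 .
\]
These sets of four vertices are disjoint for different $z$, so we may take $W=28$.

For the lower bound, subtract a constant so that $u$ vanishes at one terminal, and consider $\sum\mu u^2$. The other terminal contributes at most $\ell^2R_LF_L(u)\le\ell^3F_L(u)/L$. There are fewer than $\ell$ other spine vertices, each contributing at most $\ell M(u)$. A light vertex contributes at most $2\epsilon_j^2w^2+2u(v_0)^2$, and different light vertices have different $v_0$, so together they contribute at most $(2+2\ell^2)M(u)$. As $5\ell^2\le\ell^3/L$,
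\[
\min_{b\in\mathbb R}\sum\mu(u-b)^2\le\frac{\ell^3}L[F_L(u)+M(u)].
\]
Thus \eqref{eq.A} holds with $\gamma=L/\ell^3$. Then $\rho=28\ell^3/L\to\infty$ and $\log\rho\le CL$.

\emph{The Metropolis kernel.} Let $f$ be the distance along the spine from one terminal, extended by $f(z)=f(v_0)$. There are $2^{L-j}$ light vertices of level $j$, so
\[
M(f)=\ell+\sum_{j=1}^L2^{L-j}\cdot2\epsilon_j^2(\ell_j/2)^2\le\ell+32\cdot2^Lr\le33\ell .
\]
The terminals alone give $\min_b\sum\mu(f-b)^2\ge\ell^4/2$. If $q$ equals $q_*$ on the edges of $G_L$ and proposes no other move within $G_L$, then
\[
\Gap(P)\le\frac{q_*M(f)/2}{\ell^4/2}\le\frac{33q_*}{\ell^3}=\frac{33\cdot28\,q_*}{\rho L}\le\frac{Cq_*}{\rho\log\rho}.
\]

\emph{Embedding in qubits.} Give each vertex three labels: one for each incident edge, and private labels to make up the number. Take one qubit for each label, and identify a vertex with the indicator string of its labels. Adjacent vertices are then at Hamming distance $4$, and other pairs are at distance $6$. Extend $H$ by $28I$ on all remaining strings. The result has range $4$ and satisfies \eqref{eq.A} with the same constants. Its $4$-flip kernel is the kernel above with $q_*=1/N_4$. \hfill$\square$

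\subsubsection{Proof of Proposition~\ref{prop.two}}

Let $g(x)$ be the maximum of $|f(x)-f(y)|$ over all $y\succ x$ within two steps of $x$. As in \eqref{eq.gE}, $\|g\|_\pi^2\le2\Dir(f)/q_*$. Let $x^*$ be the last state, in our order, among $x$ and its neighbours, and put $d_x=f(x^*)-f(x)$, so that $|d_x|\le g(x)$. If $y\sim x$ and $y\succ x$, then $x^*\succeq y$ and $x^*$ is within two steps of $y$. Hence
\[
\big|[f(y)-f(x)]^2-d_x^2\big|=|f(y)-f(x^*)|\,|f(y)-f(x)+d_x|\le2g(x)g(y).
\]
Also, $-\sum_{y\succ x}h_{xy}=\sum_{y\preceq x}h_{xy}\le\|H\|_1\pi(x)$. Therefore
\begin{align*}
Q(f)&=-\sum_x\sum_{y\succ x}h_{xy}[f(y)-f(x)]^2\\
&\le\|H\|_1\|g\|_\pi^2+\sum_x\sum_{y\succ x}|H_{xy}|\big[\pi(x)g(x)^2+\pi(y)g(y)^2\big]\le2\|H\|_1\|g\|_\pi^2 .
\end{align*}
The result follows from \eqref{eq.Qbounds}. \hfill$\square$

\subsection{Proofs of results in Section~\ref{sec.appl}}

\subsubsection{Proof of Corollary~\ref{cor.block}}

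Let $f_i:=\E[f(X)\mid X_{T_i^c}]$ and $g:=2\max_i|f-f_i|$. If $x\sim y$ in $\Supp$, then $f_i(x)=f_i(y)$ for some $i$, so $|f(x)-f(y)|\le[g(x)+g(y)]/2$. Thus $g$ is a vertex gradient of $f$, and $\|g\|_\pi^2\le4\sum_i\|f-f_i\|_\pi^2$. Apply Theorem~\ref{thm.poincare}, noting that the Dirichlet form of the Gibbs sampler is $m^{-1}\sum_i\|f-f_i\|_\pi^2$. \hfill$\square$

\subsubsection{A weak Poincar\'e inequality}

The remaining proofs use a standard argument \citep{RW,ALPW}.

\begin{lemma}\label{lem.weak}
Let $P$ be lazy and reversible with respect to a probability measure $\mu$, and let $\mathcal F$ be a class of $[0,1]$-valued functions that is preserved by $P$. Suppose that $\Var_\mu(f)\le a\,\Dir(f)+b$ on $\mathcal F$, where $a\ge1$ and $b\ge0$. Then
\[
|\nu P^tf-\mu f|^2\le\chi^2(\nu\,|\,\mu)\,(e^{-t/a}+b)\qquad\text{for all }f\in\mathcal F .
\]
\end{lemma}

\begin{proof}
Let $v_t=\Var_\mu(P^tf)$. Since $P^2\preceq P$, we have $v_{t+1}\le v_t-\Dir(P^tf)$, and so $v_{t+1}-b\le(1-1/a)(v_t-b)$. Hence $v_t\le e^{-t/a}+b$. Finally, $\nu P^tf-\mu f$ is the covariance under $\mu$ of $\md\nu/\md\mu$ and $P^tf$.
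\end{proof}

\subsubsection{Proof of Corollary~\ref{cor.trial}}

Take $f:\X\to[0,1]$. Define $g$ on all of $\X$ as in the proof of Theorem~\ref{thm.gap}, but with the states ordered by $\pi_\phi$. Then $g\le1$ is a vertex gradient of $f$, and $\|g\phi\|^2\le2\Dir(f)/q_*$, where $\Dir$ is now the Dirichlet form of $P_\phi$. By Theorem~\ref{thm.poincare},
\[
\Var_{\pi_\phi}(f)^{1/2}\le\|(f-\pi f)\phi\|\le K^{1/2}\|g\psi\|+\eta\le K^{1/2}\|g\phi\|+(K^{1/2}+1)\eta .
\]
Squaring gives $\Var_{\pi_\phi}(f)\le(4K/q_*)\Dir(f)+3K\eta^2$. Apply Lemma~\ref{lem.weak}, and take $f$ to be an indicator. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm.cont}}

\emph{The bound on $\Delta\psi$.} Hardy's inequality gives $\|Vu\|\le\beta\|\nabla u\|$, with $\beta=2n\zeta+n^2$. Hence $E_0\ge-\beta^2/4$, while $E_0\le0$ by dilating a test function. From $\Delta\psi=(V-E_0)\psi$ and $\|\nabla\psi\|^2\le\|\Delta\psi\|$, we get $\|\Delta\psi\|\le\beta\|\Delta\psi\|^{1/2}+\beta^2/4$. Thus $\|\Delta\psi\|\le2\beta^2$.

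\emph{A bounded Hamiltonian of finite range.} We use the wave-equation calculus of \citet{CGT}. The operator $\cos(r\sqrt{H-E_0})$ enlarges supports by at most $|r|$. This is classical for bounded potentials. It extends to $V$ because the operators with truncated potentials are bounded below by $-\beta^2/4$ and converge to $H$ in the strong resolvent sense, while $E\mapsto\cos(r\sqrt{E-E_0})$ is bounded and continuous on $[-\beta^2/4,\infty)$. Let
\[
\Phi(t):=1-\int_{-1}^1(1-|r|)\cos(rt)\,\md r=1-\frac{\sin^2(t/2)}{(t/2)^2},
\]
so that $c\min\{t^2,1\}\le\Phi(t)\le1$. On the antisymmetric subspace, $\tilde H:=\Phi(\frac\lambda8\sqrt{H-E_0})$ satisfies \eqref{eq.A} with width $1$ and gap $c\gamma\lambda^2$, and it enlarges supports by at most $\lambda/8$. The corresponding constant \eqref{eq.K} satisfies $K\le C\Lambda/(\gamma\lambda^2)$.

Let $f$ and $g\ge0$ be bounded, permutation-invariant Borel functions such that $|f(x)-f(y)|\le\max\{g(x),g(y)\}$ whenever $|x-y|\le\lambda/4$. We claim that
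\begin{equation}\label{eq.contP}
\Var_\pi(f)\le K\|g\|_\pi^2 .
\end{equation}
For $\eta>0$, the functions $f_\eta=\eta\lfloor f/\eta\rfloor$ and $g_\eta=\eta\lceil g/\eta\rceil+\eta$ satisfy the same hypothesis and take finitely many values. Let $D_1,D_2,\dots$ be the joint level sets of $(f_\eta,g_\eta)$ that have positive mass. The vectors $\one_{D_i}\psi/\pi(D_i)^{1/2}$ are antisymmetric and orthonormal, and their span contains $\psi$. The compression of $\tilde H$ to this span is a finite matrix satisfying \eqref{eq.A}, with Born distribution $(\pi(D_i))_i$. Its $(i,j)$ entry vanishes unless $D_i$ and $D_j$ contain points within $\lambda/4$ of each other. So Theorem~\ref{thm.poincare} gives \eqref{eq.contP} for $(f_\eta,g_\eta)$, and we let $\eta\to0$.

\emph{Points with low acceptance.} Fix a Borel version of $\psi$ with $|\psi|$ permutation-invariant, and accept every proposal from a point where $\pi$ vanishes. Let $\xi$ be a standard Gaussian vector. Call $x$ \emph{good} if $\mathbb P(|\psi(x+\lambda\xi)|\ge|\psi(x)|/2)\ge3/10$, and let $\mathcal B$ be the set of all other points. If $x\in\mathcal B$, then with probability at least $2/5$ both $|\psi(x+\lambda\xi)|$ and $|\psi(x-\lambda\xi)|$ are below $|\psi(x)|/2$. Hence, by Plancherel's theorem and $4(1-\cos t)^2\le t^4$,
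\[
\tfrac25\,\pi(\mathcal B)\le\E\int|\psi(x+\lambda\xi)+\psi(x-\lambda\xi)-2\psi(x)|^2\,\md x\le3\lambda^4\|\Delta\psi\|^2 .
\]

\emph{A vertex gradient.} We use an overlap argument in the manner of \citet{LS}. Let $f$ be permutation-invariant with values in $[0,1]$, and put $e(x)^2:=\int P(x,\md y)[f(y)-f(x)]^2$. Suppose that $|x-x'|\le\lambda/4$, that $\pi(x)\le\pi(x')$ and that $x'$ is good. The two proposal distributions are within $1/10$ in total variation, so their common part gives mass at least $1/5$ to $\{y:\pi(y)\ge\pi(x')/4\}$. A proposal in this set is accepted from either point with probability at least $1/4$. Allowing for laziness, $P(x,\cdot)$ and $P(x',\cdot)$ both dominate a measure of mass at least $1/40$. The triangle inequality in $L^2$ of that measure gives
\[
|f(x)-f(x')|\le\sqrt{40}\,[e(x)+e(x')].
\]
Thus $g:=\max\{\sqrt{160}\,e,\one_{\mathcal B}\}$ satisfies the hypothesis of \eqref{eq.contP}, and
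\[
\Var_\pi(f)\le320K\,\Dir(f)+8K\lambda^4\|\Delta\psi\|^2 .
\]
The kernel $P$ preserves permutation invariance, so Lemma~\ref{lem.weak} with $f=\one_A$ completes the proof. \hfill$\square$

\end{document}
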